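\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
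\newtheorem{rem}[thm]{Remark}
\newtheorem{irem}{Remark}

\begin{document}
\title[Modular strata and Milnor algebras]
{Modular strata and the\\ Martin--S\"u\ss{} hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular stratum of an isolated hypersurface singularity is the largest subspace of the base of its miniversal deformation over which the relative Tjurina algebra is flat. Martin and S\"u\ss{} conjectured that its local ring is a Milnor algebra whenever $\tau=\mu-1$. We disprove this. For ordinary singularities with $\tau=\mu-1$ we determine the ring, and show that it is a Milnor algebra for exactly five values of the pair (number of variables, multiplicity). We also explain the isomorphisms which they found by computer. If a semi-weighted-homogeneous singularity with $\tau=\mu-1$ has an Artinian modular stratum, then the ring is an explicit complete intersection of length $\mu$, and it is the Milnor algebra of the singularity if and only if certain rational numbers determined by the weights are nonzero. The proofs use the self-duality of the Jacobian ring. This also shows that an Artinian modular stratum of a hypersurface singularity in at most three variables is always a complete intersection.
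\end{abstract}
\maketitle

\section*{Introduction}
\noindent
The modular stratum is a local moduli space of an isolated singularity, see \cite{Pa1}, \cite{LP}. It is often non-reduced, and its equations have been obtained mainly by machine computation in individual cases.

Let $f\in\C\{x\}=\C\{x_1,\dots,x_n\}$ have an isolated critical point at $0$, with $f(0)=0$. We write
\[
Q(f):=\C\{x\}/(\dd f),\qquad \mu:=\dim Q(f),\qquad \tau:=\dim Q(f)/(f),
\]
where $(\dd f)$ is generated by the partial derivatives $\dd_if$. The \emph{modular stratum} $M$ is the flattening stratum of the relative Tjurina algebra in the base of the miniversal deformation of the germ $f^{-1}(0)$. (For the equivalence with Palamodov's original definition, see \cite[\S4.1]{HM}.) Its local ring is denoted by $\OO_M$. An analytic algebra is of \emph{Milnor type} if it is isomorphic to $\C\{y\}/(\dd W)$ for a convergent power series $W$ in some number of variables. Here $W$ may have non-isolated critical points.

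Martin and S\"u\ss{} \cite{MS} found that $\OO_M$ is of Milnor type for the unimodal singularities and in some further examples. They asked which principle lies behind this, and conjectured \cite[Hypothesis 4.5]{MS} that the condition $\tau=\mu-1$ implies the following.
\begin{itemize}
\item[(H1)] The ring $\OO_M$ is of Milnor type.
\item[(H2)] If $\OO_M$ is Artinian, then $\OO_M\cong Q(f)$.
\end{itemize}

Our starting point is a description of $M$ which holds for any value of $\mu-\tau$. The self-duality of the Jacobian ring replaces the flatness condition by equations on a Hilbert scheme of points.

\begin{ithm}\label{T1}
Assume $k:=\mu-\tau>0$. Let $Z\subset\C^n$ be the Gorenstein scheme of length $k$ defined by the ideal $(\dd f):f$, and let $\Oh_H$ be the completed local ring of $\Hilb^k(\C^n)$ at $Z$. Then
\[
\Oh_M[[z_1,\dots,z_k]]\cong\Oh_H[[y_1,\dots,y_{\mu+k}]]/I,
\]
where $I$ is generated by the $\mu+nk$ equations \eqref{2.1} below.
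\end{ithm}

\begin{icor}\label{C1}
Assume $n\leqslant3$ or $\mu-\tau\leqslant3$. Then $M$ can be defined in $(\C^e,0)$ by at most $e$ equations, where $e$ is its embedding dimension. In particular, $\OO_M$ is a complete intersection if it is Artinian.
\end{icor}

\begin{irem}[\emph{The case $k=1$}]\label{R1}
Here $\Hilb^1(\C^n)=\C^n$. The equations \eqref{2.1} say that a deformation with flat Tjurina algebra has a distinguished critical point over its Artinian base. This point moves infinitesimally inside the critical scheme, which is the reason for the appearance of Jacobian ideals in the equations of $M$.
\end{irem}

We say that $f$ is \emph{ordinary} of multiplicity $d$ if its lowest degree form $g$ has degree $d$ and has an isolated critical point. In this case set $G_u:=g+\sum_{a=1}^mu_ae_a$, where the $e_a$ are forms giving a basis of the degree $d$ part of $Q(g)$.

\begin{ithm}\label{T2}
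Let $f$ be ordinary of multiplicity $d$ with $\tau=\mu-1$. Then $s:=n(d-2)-d$ is positive, and
\[
\OO_M\cong\C\{u,x\}\big/\bigl((\dd_1G_u,\dots,\dd_nG_u)+(x_1,\dots,x_n)^s\bigr).
\]
This ring is of Milnor type if and only if $s=1$ or $s=d$, that is,
\[
(n,d)\in\{(2,5),\,(4,3),\,(3,6),\,(4,4),\,(6,3)\}.
\]
\end{ithm}

Such singularities exist whenever $s>0$, see Lemma \ref{L3.1}. So (H1) \emph{is false for every $n\geqslant2$.} For instance, $f=x^6+y^6+x^4y^4$ has $\mu=25$, $\tau=24$, and
\[
\OO_M\cong\C\{u_1,u_2,u_3,x,y\}/(x^2,xy,y^2).
\]
Theorem \ref{T2} also answers the question of \cite[Remark 4.6]{MS} (for which singularities is $\OO_M$ of Milnor type?) within this class.

Now let $f$ be semi-weighted-homogeneous, with principal part $g$ of weighted degree $1$ and multiplicity at least $3$. Put $A:=Q(g)=\bigoplus_\beta A_\beta$, and let $h$ be the Hessian determinant of $g$. Choose weighted homogeneous coordinates in which
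\[
g=g_1+\dots+g_r,
\]
where the $g_j$ involve disjoint non-empty sets $X_j$ of variables, and $r$ is as large as possible. Then $A=Q(g_1)\otimes\dots\otimes Q(g_r)$ is multigraded. If $A_1=0$, we define
\begin{equation}\label{1}
\kappa_j:=\sum_{\beta_1,\dots,\beta_r}\frac{\beta_j}{1-\beta_1-\dots-\beta_r}\,\prod_{l=1}^r\dim Q(g_l)_{\beta_l}\qquad(1\leqslant j\leqslant r),
\end{equation}
where the sum is over the multidegrees occurring in $A$.

\begin{ithm}\label{T3}
In the above notation, assume $\tau=\mu-1$. Then $\OO_M$ is Artinian if and only if $A_1=0$. In this case $\OO_M$ has length $\mu$, and
\[
\OO_M\cong\C\{x\}\big/\bigl(\dd_ig+\kappa_j\,\dd_ih\ \big|\ 1\leqslant j\leqslant r,\ x_i\in X_j\bigr).
\]
Moreover $\OO_M\cong Q(f)$ if and only if $\kappa_1\cdots\kappa_r\ne0$.
\end{ithm}

\begin{icor}\label{C2}
Let $f$ be as in Theorem {\rm\ref{T3}}.

{\rm(i)} If $A_1=0$ and $r=1$, then $\OO_M$ is isomorphic to $Q(f)$ or to $Q(g)$. In particular it is of Milnor type.

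{\rm(ii)} If $g=\sum_ix_i^{p_i}$, where the $p_i$ are distinct odd primes such that $p_j\nmid p_i-1$ for all $i,j$, then $\OO_M\cong Q(f)$.
\end{icor}

\begin{irem}[\emph{What remains of} (H2)]\label{R2}
For semi-weighted-homogeneous germs, Theorem \ref{T3} makes (H2) equivalent to the non-vanishing of the finite sums \eqref{1}. They have terms of both signs. We know no example in which one of them vanishes, and we do not prove that this is impossible. For germs with $\tau=\mu-1$ which are not semi-weighted-homogeneous, we prove only Theorem \ref{T1} and Corollary \ref{C1}; the cusp singularities are treated in \cite{MS}.
\end{irem}

\begin{irem}[\emph{Earlier work}]\label{R3}
Palamodov noted that $M$ has positive embedding dimension if $\mu\ne\tau$, see \cite[\S10]{Pa2}. For a single function, the self-adjointness of multiplication by $f$, and the resulting perfect pairing on $Q(f)/\Ann(f)$, are used in \cite{GM} and \cite[\S4]{JKSY}. Proposition \ref{P2.1} below is a relative version of this, together with a converse. The isomorphisms in Theorem \ref{T3} also use the absence of derivations of negative degree on $A$, conjectured by Yau and proved in \cite{CLYZ}, \cite{Ma}. This is not needed for Theorems \ref{T1} and \ref{T2}, nor for the length in Theorem \ref{T3}.
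\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Modular strata and unfoldings}\label{S1}
Let $R$ be an Artinian local $\C$-algebra with residue field $\C$, and let $F\in R\otimes\C\{x\}$ be a lifting of $f$. Since the $\dd_if$ form a regular sequence,
\[
Q(F):=(R\otimes\C\{x\})/(\dd_1F,\dots,\dd_nF)
\]
is a free $R$-module of rank $\mu$. We call $F$ \emph{modular} if $Q(F)/(F)$ is free over $R$.

Consider a family $F_t$ over a germ $(B,0)$ with $F_0=f$. Its flattening stratum is defined by the entries of a minimal presentation matrix of the relative Tjurina algebra over $\OO_B$. An $R$-valued point $t$ of $(B,0)$ belongs to this stratum if and only if $F_t$ is modular. If $B$ is smooth and the Kodaira--Spencer map $T_0B\to Q(f)/(f)$ is bijective, then the family is a miniversal deformation of $f^{-1}(0)$, and the stratum is $M$. See \cite[Chapter II]{GLS} for versal deformations.

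It is more convenient to use the larger family
\begin{equation}\label{1.1}
F_t=f+\sum_{a=1}^{\mu}t_ae_a\qquad\text{over}\quad B=(\C^\mu,0),
\end{equation}
where the $e_a$ are polynomials giving a basis of $Q(f)$. Let $\Mt\subset B$ be its flattening stratum.

\begin{lem}\label{L1.1}
We have $\Mt\cong M\times(\C^{\mu-\tau},0)$.
\end{lem}

\begin{proof}
The deformation of $f^{-1}(0)$ given by \eqref{1.1} is induced from the miniversal one by a map whose differential is the Kodaira--Spencer map $Q(f)\to Q(f)/(f)$. So this map is a submersion of relative dimension $\mu-\tau$. The relative Tjurina algebra is invariant under isomorphisms of deformations and commutes with base change. Hence $\Mt$ is the inverse image of $M$.
\end{proof}

\begin{rem}[\emph{Two classical facts}]\label{R1.2}
(a) Analytic algebras with isomorphic completions are isomorphic, see \cite{Ar}.

(b) Let $D$ be a derivation of a complete Noetherian local $\C$-algebra $S$, and let $z$ be an element of the maximal ideal such that $Dz$ is a unit. Then $\operatorname{Ker}D\to S/(z)$ is an isomorphism. This is Zariski's lemma \cite[Lemma 4]{Za} applied to $(Dz)^{-1}D$. In particular $S/(z)\cong S/(z')$ for any two such elements $z,z'$.
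\end{rem}

\section{Self-duality of relative Jacobian rings}\label{S2}
Assume $k=\mu-\tau>0$. The relative Jacobian ring $\Qc$ of \eqref{1.1} is free over $\OO_B$ with basis $e_1,\dots,e_\mu$. Choose an $\OO_B$-linear form $\lambda:\Qc\to\OO_B$ whose reduction $\lambda_0$ does not vanish on the socle of $Q(f)$. Since $Q(f)$ is Gorenstein, the pairing $\lambda_0(vv')$ is perfect. So for any $R$-valued point $t$, the induced form $\lambda_t$ gives an isomorphism of $Q(F_t)$ with its $R$-dual $Q(F_t)^\vee$.

We have $\OO_Z=Q(f)/\Ann(f)$. The form $\varphi_0(v):=\lambda_0(fv)$ factors through $\OO_Z$, and the pairing $\varphi_0(vv')$ on $\OO_Z$ is perfect. In particular $Z$ is Gorenstein.

\begin{prop}\label{P2.1}
Let $t$ be an $R$-valued point of $B$. Then $F_t$ is modular if and only if there are a flat deformation $Z'$ of $Z\subset\C^n$ over $R$ and a form $\varphi\in\OO_{Z'}^\vee$ lifting $\varphi_0$ such that
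\begin{equation}\label{2.1}
\begin{aligned}
\dd_iF_t&=0\quad\text{in }\OO_{Z'}&&(1\leqslant i\leqslant n),\\
\lambda_t(F_te_a)&=\varphi(e_a)&&(1\leqslant a\leqslant\mu).
\end{aligned}
\end{equation}
The pair $(Z',\varphi)$ is unique.
\end{prop}

\begin{proof}
Write $F=F_t$ and $Q=Q(F)$. Assume $Q/(F)$ is free. Then $FQ$ is a direct summand of $Q$. So it is free of rank $k$, and its reduction modulo the maximal ideal of $R$ is $fQ(f)$. Thus $\OO_{Z'}:=Q/\Ann(F)\cong FQ$ is a flat deformation of $\OO_Z$. The form $\varphi(v):=\lambda_t(Fv)$ factors through $\OO_{Z'}$ and satisfies \eqref{2.1}.

Conversely, assume \eqref{2.1}. Then $\OO_{Z'}$ is a quotient of $Q$, and $\lambda_t(Fvv')=\varphi(vv')$ for all $v,v'\in Q$ by linearity. This means that multiplication by $F$, followed by $Q\cong Q^\vee$, is the composition
\[
Q\longrightarrow\OO_{Z'}\longrightarrow\OO_{Z'}^\vee\longrightarrow Q^\vee,
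\]
where the middle map is given by $\varphi$, and the last map is dual to the first. The first map is a surjection of free modules, so the last is a split injection. The middle map is bijective, since its reduction is. Hence $Q/(F)$ is free. We also see that $\Ann(F)$ is the ideal of $Z'$. This gives the uniqueness of $Z'$, and that of $\varphi$ follows from \eqref{2.1}.
\end{proof}

For $k=1$ the scheme $Z$ is the reduced origin, and we get the following.

\begin{cor}\label{C2.2}
Assume $\tau=\mu-1$. Then $F_t$ is modular if and only if there are $p\in\mm_R^{\oplus n}$ and $c\in R$ such that
\[
\dd_iF_t(p)=0\quad(1\leqslant i\leqslant n),\qquad\lambda_t(F_tv)=c\,v(p)\quad(v\in Q(F_t)).
\]
The pair $(p,c)$ is unique, and $c$ reduces to $\lambda_0(f)\ne0$.
\end{cor}

\section{Hessian deformations}\label{S3}
Let $g$ be weighted homogeneous of degree $1$ for positive rational weights $w_i$, with an isolated critical point of multiplicity at least $3$. Degrees are weighted degrees unless otherwise stated. For each $i$, some monomial $x_i^bx_j$ with $b\geqslant2$ occurs in $g$. So $w_i<\frac12$, and
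\begin{equation}\label{3.1}
\text{the ideal $J:=(\dd g)$ is generated in degrees $>\tfrac12$.}
\end{equation}
The socle of $A=Q(g)$ is its top degree part. It is spanned by the Hessian $h$, see \cite{SS}, and has degree
\[
\sigma:=n-2\textstyle\sum_iw_i.
\]
Fix weighted homogeneous polynomials $e_1,\dots,e_\mu$ giving a basis of $A$, with $e_\mu=h$, and put $d_a:=\deg e_a$.

We use the following standard fact, see for instance \cite[\S12]{AGV}. Assume $\phi_i-\dd_ig$ has only terms of degree $>1-w_i$ for each $i$. Since the $\dd_ig$ form a regular sequence, an element of order $\geqslant\beta$ of $(\phi_1,\dots,\phi_n)$ can be written as $\sum_ib_i\phi_i$ with each summand of order $\geqslant\beta$. So the graded ring of $\C\{x\}/(\phi_1,\dots,\phi_n)$ is $A$, and the $e_a$ give a basis of this quotient.

\begin{lem}\label{L3.1}
A semi-weighted-homogeneous germ $f$ with principal part $g$ has $\tau=\mu-1$ if and only if $\sigma>1$ and $f$ is right equivalent to $g+\ep h$ for some $\ep\ne0$. The hypersurface germ and the Milnor algebra of $g+\ep h$ do not depend on $\ep\ne0$ up to isomorphism.
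\end{lem}

\begin{proof}
By Arnold's normal form theorem \cite[\S12]{AGV}, we may assume $f=g+\sum_{d_a>1}t_ae_a$. The Euler relation gives $f=\sum_{d_a>1}(1-d_a)t_ae_a$ in $Q(f)$. The condition $\tau=\mu-1$ says that this element spans the socle $\C h$ of $Q(f)$. This proves the first assertion. The second follows from the substitution $x_i\mapsto z^{w_i}x_i$, which takes $g+\ep h$ to $z(g+\ep z^{\sigma-1}h)$.
\end{proof}

From now on $\delta:=\sigma-1>0$, and $M$ is the modular stratum of $g+h$. Let $\lambda_A:A\to\C$ be the coefficient of $h$. Let $e^1,\dots,e^\mu$ be the dual basis of $e_1,\dots,e_\mu$ for the pairing $\lambda_A(vv')$, so $\deg e^a=\sigma-d_a$. Put
\[
G_u:=g+\sum_{d_a=1}u_ae_a,\qquad\eta:=\sum_{d_a\ne1}\frac{e^a\,\ddd e_a}{1-d_a}.
\]

\begin{prop}\label{P3.2}
There is an isomorphism
\[
\Oh_M\cong\C[[u,x]]\big/\bigl(\Phi_i\ (1\leqslant i\leqslant n),\ \Psi_a\ (d_a=1)\bigr),
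\]
with $\Phi_i=\sum_{l\geqslant0}\Phi_{i,l}$ and $\Psi_a=\sum_{l\geqslant0}\Psi_{a,l}$, such that the following hold.

{\rm(i)} The $\Phi_{i,l}$ and $\Psi_{a,l}$ belong to $\C\{u\}[x]$, and are homogeneous in $x$ of degrees $1-w_i+l\delta$ and $(l+1)\delta$ respectively.

{\rm(ii)} We have $\Phi_{i,0}=\dd_iG_u$, and the $\Psi_{a,0}$ give a $\C\{u\}$-basis of the degree $\delta$ part of $\C\{u\}[x]/(\dd_1G_u,\dots,\dd_nG_u)$.

{\rm(iii)} If $A_1=0$, then $\sum_i\Phi_{i,1}\,\ddd x_i=c_0\eta$ for some $c_0\in\C^*$.
\end{prop}

\begin{proof}
Consider $G_t:=g+\sum_at_ae_a$ on a small ball in $\C^n$, for $t$ in a small neighborhood $B$ of $0\in\C^\mu$. Its relative Jacobian ring $\Qc$ is a free $\OO_B$-module with basis $e_1,\dots,e_\mu$. Let $\lambda$ be the coefficient of $e_\mu$. Shrinking $B$, the matrix $(\lambda(e_ae_b))$ has an inverse $(\gamma^{ab})$, and $e^a_t:=\sum_b\gamma^{ab}(t)e_b$ is the dual basis. Note that $e_0^a=e^a$.

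Give $t_a$ the degree $1-d_a$. The corresponding Euler field in $(t,x)$ fixes $G_t$, so it acts on $\Qc$. We call its eigenfunctions homogeneous. By the uniqueness of expansions in the basis, $\lambda(e_ae_b)$ is homogeneous of degree $d_a+d_b-\sigma$. Hence $e^a_t(x)$ is homogeneous of degree $\sigma-d_a$. The Euler relation in $x$ gives
\[
G_t=\textstyle\sum_a(1-d_a)t_ae_a\quad\text{in }\Qc.
\]
Taking $v=e_t^a$, the equations of Corollary \ref{C2.2} become
\begin{equation}\label{3.2}
\dd_iG_t(p)=0\quad(1\leqslant i\leqslant n),\qquad(1-d_a)t_a=c\,e^a_t(p)\quad(1\leqslant a\leqslant\mu).
\end{equation}
They define a subspace $Y\subset B\times\C^n\times\C$. They are homogeneous if $\deg p_i=w_i$ and $\deg c=-\delta$. So the Euler field $\Ec$ in $(t,p,c)$ induces a derivation of $\OO_Y$.

Take a small $\ep\ne0$, and put $t^0:=(0,\dots,0,\ep)$. The function $G_{t^0}=g+\ep h$ has Milnor number $\mu$ at $0$, so it has no other critical point in the ball. Thus $G_t$ is a family of the form \eqref{1.1} around $t^0$. We have $c_0:=\lambda_{t^0}(G_{t^0})=-\delta\ep$. Let $S$ be the completed local ring of $Y$ at $(t^0,0,c_0)$. By Corollary \ref{C2.2}, it is the completed local ring of the flattening stratum at $t^0$.

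Since $e_1,\dots,e_{\mu-1}$ give a basis of the Tjurina algebra of $g+\ep h$, the slice $t_\mu=\ep$ is a miniversal deformation. Both $\Ec(t_\mu-\ep)=-\delta t_\mu$ and $\Ec(c-c_0)=-\delta c$ are units of $S$. So Remark \ref{R1.2}(b) gives
\begin{equation}\label{3.3}
\Oh_M\cong S/(t_\mu-\ep)\cong S/(c-c_0).
\end{equation}

Write $u=(t_a)_{d_a=1}$. Near $(t,p,c)=(0,0,0)$, the equations of \eqref{3.2} indexed by the $a$ with $d_a\ne1$ can be solved by the implicit function theorem:
\[
t_a=t_a(u,p,c)=\frac{c\,e^a_u(p)}{1-d_a}+O(c^2),
\]
where $e^a_u$ is $e_t^a$ with $t_b=0$ for $d_b\ne1$. These solutions are homogeneous, because $\Ec$ is tangent to their graph. If $\ep$ is small enough, then $(t^0,0,c_0)$ lies in the neighborhood where this applies. The remaining equations are
\[
\dd_iG_{t(u,p,c)}(p)=0,\qquad c\,e^a_{t(u,p,c)}(p)=0\quad(d_a=1).
\]
Remove the unit $c$ from the latter, expand in powers of $c$, put $c=c_0$, and write $x$ for $p$. Let $\Phi_{i,l}$ and $\Psi_{a,l}$ be the terms coming from $c^l$. Then \eqref{3.3} is the required isomorphism. Assertion (i) follows from homogeneity, since $\deg u=0$ and $\deg c=-\delta$. We have $\Psi_{a,0}=e^a_u$, and these are the members of degree $\delta$ of the homogeneous basis $e_u^1,\dots,e_u^\mu$. This gives (ii). Assertion (iii) follows from the formula for $t_a$.
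\end{proof}

\section{Some propositions on derivations}\label{S4}
We keep the notation of Section \ref{S3}. This section is used only for Theorem \ref{T3}. Vector fields and forms are graded by $\deg\dd_i=-w_i$ and $\deg\ddd x_i=w_i$.

\begin{thm}[{\cite[Theorem 1.1]{CLYZ}, \cite{Ma}}]\label{T4.1}
The Jacobian ring of a weighted homogeneous polynomial with positive weights and an isolated critical point has no nonzero derivation of negative degree.
\end{thm}

Let $\Gamma$ be the identity component of the group of graded automorphisms of $A$. Its Lie algebra is $\gf:=\Der(A)_0$. By \eqref{3.1}, elements of $\Gamma$ lift uniquely to graded automorphisms of $\C[x]$, and $\gf$ is the space of vector fields of degree $0$ which preserve $J$. Put $E:=\sum_iw_ix_i\dd_i$.

For $\theta\in\gf$ we have $\dd_i(\theta g)=\theta(\dd_ig)+[\dd_i,\theta]g\in J$. So there is a $\C[x]$-linear endomorphism $N_\theta$ of degree $0$ of the module of vector fields such that
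\begin{equation}\label{4.1}
\ddd(\theta g)=\ddd g\circ N_\theta.
\end{equation}
A vector field annihilating $g$ has coefficients in $J$, since the $\dd_ig$ form a regular sequence. By \eqref{3.1} it vanishes if its degree is $\leqslant0$. So $N_\theta$ is unique, and evaluating \eqref{4.1} on $E$ gives
\begin{equation}\label{4.2}
N_\theta E=\theta.
\end{equation}
Let $\mathsf H$ be the symmetric bilinear form with matrix $(\dd_i\dd_jg)$ modulo $J$. A vector field preserves $J$ if and only if it lies in the kernel of $\mathsf H$. Differentiating \eqref{4.1} gives $\mathsf H(N_\theta\dd_i,\dd_j)=\dd_i\dd_j(\theta g)$ in $A$, so $N_\theta$ is self-adjoint for $\mathsf H$. Therefore
\begin{equation}\label{4.3}
N_\theta\,\gf\subset\gf.
\end{equation}

\begin{prop}\label{P4.2}
Let $T$ be a maximal torus of $\Gamma$. In suitable weighted homogeneous coordinates, $g$ is a sum of $\dim T$ polynomials in disjoint non-empty sets of variables.
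\end{prop}

\begin{proof}
Choose weighted homogeneous coordinates which are eigenvectors of $T$. For $\theta\in\Lie T$ write $\theta x_i=\alpha_i(\theta)w_ix_i$. Divide the variables into sets $X_1,\dots,X_r$ according to the linear forms $\alpha_i$, and put $E_j:=\sum_{x_i\in X_j}w_ix_i\dd_i$. Then $\Lie T$ is contained in the span of the $E_j$.

We show that $E_j\in\Lie T$. Take $\theta=\sum_la_lE_l\in\Lie T$ with the $a_l$ distinct. Comparing linear terms in \eqref{4.2}, the value of $N_\theta$ at the origin is diagonal, with eigenvalue $a_l$ on the block $X_l$. Let $P$ be a polynomial with $P(a_j)=1$ and $P(a_l)=0$ for $l\ne j$. By \eqref{4.3}, $P(N_\theta)E$ belongs to $\gf$, and its linear part is $E_j$. Pass to its $T$-invariant component, and then to the semisimple part of this component. The linear part is unchanged. The resulting element belongs to $\Lie T$ by the maximality of $T$. So it is linear, and equals $E_j$. Hence $r=\dim T$.

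Now $J$ has $n$ generators which are homogeneous for every $E_j$. Setting the variables outside $X_j$ equal to zero kills the generators which are not in $\C[X_j]$, and leaves an ideal of finite colength. So at least $|X_j|$ generators lie in $\C[X_j]$, and this accounts for all $n$ of them. Thus $J$ is generated by complete intersection ideals $J_j\subset\C[X_j]$, and $A=\bigotimes_jA^{(j)}$ with $A^{(j)}=\C[X_j]/J_j$.

Let $K$ be the kernel of $\ddd:J/J^2\to\Omega^1_{\C[x]}\otimes A$, and define $K^{(j)}$ similarly for $J_j$. Then
\[
K=\textstyle\bigoplus_j\bigl(K^{(j)}\otimes\bigotimes_{l\ne j}A^{(l)}\bigr).
\]
The module $J/J^2$ is free on the $\dd_ig$, and the matrix of $\ddd$ is $\mathsf H$. So $\xi\mapsto\xi g$ is an isomorphism $\Der(A)\to K$ of degree $1$. By Theorem \ref{T4.1}, $K$ vanishes in degrees $<1$. Hence $K_1=\bigoplus_jK^{(j)}_1$. Since $g=Eg\in K_1$, and $J^2$ vanishes in degree $1$ by \eqref{3.1}, we get $g\in\sum_j\C[X_j]$.
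\end{proof}

Fix a decomposition $g=g_1+\dots+g_r$ with $r$ maximal. Let $E_j$, $h_j$, $\sigma_j$ be the Euler field, the Hessian, and the socle degree of $g_j$. Then $h=\prod_jh_j$, $\sigma=\sum_j\sigma_j$, and $\sigma_j>0$. Theorem \ref{T4.1} gives $\gf=\bigoplus_j\Der(Q(g_j))_0$, and we write $\theta=\sum_j\theta_j$ accordingly. Define linear forms $\chi_j$ on $\gf$ by
\[
\theta h_j=\chi_j(\theta)h_j\quad\text{in }A.
\]

\begin{cor}\label{C4.3}
The semisimple part of any $\theta\in\gf$ is conjugate under $\Gamma$ to $\sum_j\sigma_j^{-1}\chi_j(\theta)E_j$.
\end{cor}

\begin{proof}
By Proposition \ref{P4.2}, the $E_j$ span the Lie algebra of a maximal torus. So the semisimple part is conjugate to some $\sum_ja_jE_j$. The line $\C h_j\subset A$ is stable under $\gf$, hence under $\Gamma$. Comparing the actions on this line gives $\chi_j(\theta)=a_j\sigma_j$.
\end{proof}

Let $\Omega_A$ be the module of K\"ahler differentials. By the self-duality of $A$, the pairing $(\omega,\xi)\mapsto\lambda_A(\omega(\xi))$ identifies $\Der(A)=\Hom_A(\Omega_A,A)$ with the $\C$-dual of $\Omega_A$. With Theorem \ref{T4.1} this gives
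\begin{equation}\label{4.4}
(\Omega_A)_\sigma=\gf^\vee,\qquad(\Omega_A)_\beta=0\quad(\beta>\sigma).
\end{equation}
For $\omega=\sum_i\phi_i\,\ddd x_i$, put $Q(\omega):=\C[[x]]/(\phi_1,\dots,\phi_n)$.

\begin{prop}\label{P4.4}
Assume $\omega=\ddd g+\omega_\sigma+(\text{terms of degree}>\sigma)$, where $\omega_\sigma$ has degree $\sigma$. Then the isomorphism class of $Q(\omega)$ depends only on the class of $\omega_\sigma$ in $\gf^\vee$.
\end{prop}

\begin{proof}
Let $\omega'$ be another such form with the same class. Let $\rho=\sum_i\rho_i\,\ddd x_i$ be the lowest degree part of $\omega'-\omega$, of degree $\beta\geqslant\sigma$. It vanishes in $\Omega_A$ by \eqref{4.4}. So
\[
\rho_i=\textstyle\sum_j\xi_j\,\dd_j\dd_ig+\sum_jb_{ij}\,\dd_jg,
\]
with $\xi_j$ and $b_{ij}$ homogeneous of degrees $w_j+\beta-1$ and $w_j-w_i+\beta-1$. Substitute $x_j+\xi_j$ for $x_j$ in the $\phi_i$, and then replace $\phi_i$ by $\phi_i+\sum_jb_{ij}\phi_j$. Since $\beta>1$, these operations are invertible, and they change $\omega$ by $\rho$ plus terms of degree $>\beta$. The ideal $I'$ of the coefficients of $\omega'$ has finite colength. So after finitely many steps, the coefficients of $\omega'-\omega$ lie in $(x)I'$. The two ideals then coincide by Nakayama's lemma.
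\end{proof}

\begin{prop}\label{P4.5}
Every derivation of $Q(g+h)$ is nilpotent.
\end{prop}

\begin{proof}
Put $f=g+h$, and let $\xi=\sum_\beta\xi_\beta$ be a vector field preserving $(\dd f)$, decomposed by degree. Its lowest degree part preserves $J$. By Theorem \ref{T4.1} and \eqref{3.1}, we get $\xi_\beta=0$ for $\beta<0$, and $\theta:=\xi_0\in\gf$. Since $\theta$ is the operator induced on the graded ring $A$ of $Q(f)$, it is enough to prove that $\theta$ is nilpotent.

The partial derivatives of $\xi f$ belong to $(\dd f)$. By the fact recalled before Lemma \ref{L3.1}, we can write $\ddd(\xi f)=\ddd f\circ N$ with $N=\sum_{\beta\geqslant0}N^{(\beta)}$, where $N^{(\beta)}$ has degree $\beta$. The degree $1$ part gives $N^{(0)}=N_\theta$. The degree $\sigma$ part is
\[
\ddd(\theta h+\xi_\delta g)=\ddd h\circ N_\theta+\ddd g\circ N^{(\delta)}.
\]
With $\chi:=\sum_j\chi_j$, this gives $\chi(\theta)\,\ddd h=\ddd h\circ N_\theta$ in $\Omega_A$. By uniqueness, $N_\theta$ is the direct sum of the endomorphisms associated with $(g_j,\theta_j)$. So $N_\theta E_j=\theta_j$ by \eqref{4.2}. Evaluating on $E_j$, we obtain
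\[
\chi(\theta)\sigma_j=\chi_j(\theta)\qquad(1\leqslant j\leqslant r).
\]
Summing over $j$ gives $\chi(\theta)=0$, since $\sigma\ne1$. So all the $\chi_j(\theta)$ vanish, and $\theta$ is nilpotent by Corollary \ref{C4.3}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}
The structure sheaf of the universal deformation of $Z$ is free of rank $k$ over $\Oh_H$. Fix a basis of it. A triple $(t,Z',\varphi)$ as in Proposition \ref{P2.1}, without the conditions \eqref{2.1}, is given by $Z'$, the $\mu$ coordinates of $t$, and the $k$ values of $\varphi$ on the basis. So these triples are pro-represented by a power series ring in $\mu+k$ variables over $\Oh_H$. The first line of \eqref{2.1} consists of $nk$ scalar equations, and the second of $\mu$ equations. By Proposition \ref{P2.1}, the projection $(t,Z',\varphi)\mapsto t$ identifies their solutions with the $R$-valued points of $\Mt$ for every $R$. Theorem \ref{T1} now follows from Lemma \ref{L1.1}. \qed

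\medskip
\noindent\emph{Proof of Corollary \ref{C1}.}
Assume first $k>0$. The Hilbert scheme is smooth of dimension $nk$ at $Z$. Indeed, this holds at every Gorenstein scheme if $n\leqslant3$, see \cite[\S2]{CN}. If $k\leqslant3$, then $\OO_Z\cong\C[z]/(z^k)$, so $Z$ is a complete intersection.

For a quotient $P/I$ of a power series ring, the difference between $\dim P$ and the minimal number of generators of $I$ depends only on $P/I$. By Theorem \ref{T1} this difference is at least $k$ for $\Oh_M[[z_1,\dots,z_k]]$. So it is non-negative for $\Oh_M$, which is the assertion.

If $k=0$, we may assume that $f$ is weighted homogeneous by \cite{Sa}. Take the $e_a$ in \eqref{1.1} homogeneous of degrees $d_a$. Then $F_t$ is modular if and only if $F_t=\sum_a(1-d_a)t_ae_a$ vanishes in $Q(F_t)$. So $M$ is smooth. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}
In this section we use the usual degree in $x$. Since $\mu\ne\tau$, we have $n\geqslant2$ and $d\geqslant3$. Lemma \ref{L3.1} gives $s=d\delta\geqslant1$. In particular $d$ is smaller than the socle degree $n(d-2)$, so $m\geqslant1$. Put
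\[
\pp:=(x_1,\dots,x_n),\qquad I:=(\dd_1G_u,\dots,\dd_nG_u)+\pp^s\subset\C\{u,x\}.
\]
By Proposition \ref{P3.2}(ii), $I$ is generated by the $\Phi_{i,0}$ and the $\Psi_{a,0}$. For $l\geqslant1$, the $\Phi_{i,l}$ and $\Psi_{a,l}$ have degrees $d-1+ls$ and $(l+1)s$. So they lie in $\pp^{s+1}\subset\pp I$. By Nakayama's lemma, the $\Phi_i$ and $\Psi_a$ generate the completion of $I$. Hence $\OO_M\cong\C\{u,x\}/I$ by Remark \ref{R1.2}(a).

If $s=1$, then $I=\pp$ is the Jacobian ideal of $\sum_ix_i^2$ as a function of $(u,x)$. If $s=d$, then $I$ is generated by the $\dd_iG_u$ and the $e_a=\dd G_u/\dd u_a$. So it is the Jacobian ideal of $G_u(x)$ as a function of $(u,x)$. These conditions are $(n-1)(d-2)=3$ and $(n-2)(d-2)=4$ respectively, and give the five pairs.

Assume now that $s\geqslant2$, $s\ne d$, and $\OO_M\cong\C\{y\}/(\dd W)$. By the splitting lemma we may assume $W\in(y)^3$. Since $I\subset\pp^2$, both presentations of $\OO_M$ have the minimal number of variables. So the isomorphism lifts to an isomorphism $\C\{y\}\cong\C\{u,x\}$, and we may assume
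\[
I=(\dd W/\dd u_1,\dots,\dd W/\dd u_m,\ \dd_1W,\dots,\dd_nW).
\]
Write $W=\sum_{j\geqslant b}W_j$, where $W_j\in\C\{u\}[x]$ has degree $j$ in $x$ and $W_b\ne0$. Since $I\subset\pp$ and $W(0)=0$, we have $b\geqslant1$. The ideal $I$ is homogeneous in $x$. The derivatives of $W$ with respect to $u$ lie in $\pp^b$. So the lowest degree part of $I$ has degree $b-1$, and is generated over $\C\{u\}$ by the $n$ forms $\dd_iW_b$. In particular $b-1=\min(s,d-1)$.

If $s<d$, this part consists of all forms of degree $s$. Its rank is $\binom{n+s-1}{s}>n$, a contradiction.

If $s>d$, then $b=d$, and the $\dd_iW_d$ generate the same ideal as the $\dd_iG_u$. Moreover $\dd W_d/\dd u_1$ belongs to this ideal, since it is an element of $I$ of degree $d<s$. Restrict to $u=(\ep,0,\dots,0)$ with $\ep^2=0$. Then $W_d$ becomes $g'+\ep\xi g'$, where $(\dd g')=(\dd g)$ and $\xi$ is a linear vector field. Since $1+\ep\xi$ is an automorphism of $\C[\ep][x]$, we get
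\[
\bigl(\dd(g+\ep e_1)\bigr)=\bigl(\dd(g'+\ep\xi g')\bigr)=(1+\ep\xi)(\dd g)=\bigl(\dd(g+\ep\xi g)\bigr).
\]
So $\ep\,\dd_i(e_1-\xi g)$ vanishes in the free $\C[\ep]$-module $Q(g+\ep e_1)$. This means $\dd_i(e_1-\xi g)\in(\dd g)$ for every $i$. The Euler relation then gives $e_1\in(\dd g)$, contrary to the choice of $e_1$. Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem \ref{T3}}\label{S7}
By Lemma \ref{L3.1} we may assume $f=g+h$ with $\sigma>1$. If $A_1\ne0$, there is at least one variable $u_a$, and the ideal in Proposition \ref{P3.2} is contained in $(x)$. So $\OO_M$ is not Artinian.

Assume $A_1=0$. Proposition \ref{P3.2} gives
\[
\Oh_M\cong Q(\omega),\qquad\omega=\ddd g+c_0\eta+(\text{terms of degree}>\sigma).
\]
The graded ring of $Q(\omega)$ is $A$. So $\OO_M$ is Artinian of length $\mu$.

We compute the class of $\eta$ in $\gf^\vee$. For $\theta\in\gf$ we have
\[
\lambda_A(\eta(\theta))=\sum_a\frac{\lambda_A(e^a\,\theta e_a)}{1-d_a}=\sum_{\beta\ne1}\frac{\tr(\theta|A_\beta)}{1-\beta}.
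\]
This depends only on the conjugacy class of the semisimple part of $\theta$, and equals $\kappa_j$ for $\theta=E_j$. By Corollary \ref{C4.3}, the class of $\eta$ is $\sum_j\sigma_j^{-1}\kappa_j\chi_j$. On the other hand, $\chi_j$ is the class of
\[
\textstyle\bigl(\prod_{l\ne j}h_l\bigr)\,\ddd h_j=\sum_{x_i\in X_j}\dd_ih\,\ddd x_i.
\]
For $b\in\C^r$ put
\[
Q_b:=\C\{x\}\big/\bigl(\dd_ig+b_j\,\dd_ih\ \big|\ 1\leqslant j\leqslant r,\ x_i\in X_j\bigr).
\]
Proposition \ref{P4.4} now gives $\OO_M\cong Q_b$ with $b_j=c_0\kappa_j/\sigma_j$.

For $a\in\C^r$, the automorphism $\exp(\sum_la_lE_l)$ identifies $Q_b$ with $Q_{b'}$, where
\[
b'_j=b_j\exp L_j(a),\qquad L_j(a):=\textstyle\sum_la_l\sigma_l-a_j.
\]
The linear forms $L_1,\dots,L_r$ are independent. Indeed, if they all vanish at $a$, then the $a_j$ are equal, and $(\sigma-1)a_j=0$. So the isomorphism class of $Q_b$ depends only on which $b_j$ vanish. This gives $\OO_M\cong Q_{(\kappa_1,\dots,\kappa_r)}$. If no $\kappa_j$ vanishes, it also gives $\OO_M\cong Q_{(1,\dots,1)}=Q(f)$.

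Finally assume that some $\kappa_j$ vanishes. Choose $a\ne0$ such that $L_l(a)=0$ for all $l\ne j$. Each generator of the ideal of $Q_{(\kappa_1,\dots,\kappa_r)}$ is then an eigenvector of $\sum_la_lE_l$. This field induces a derivation of $\OO_M$, which is not nilpotent since the ideal is contained in $(x)^2$. So $\OO_M\not\cong Q(f)$ by Proposition \ref{P4.5}. Theorem \ref{T3} is proved. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{C2}.}
Assertion (i) is the case $r=1$ of Theorem \ref{T3}. In (ii) we have $r=n$, and $A$ has the basis $x^\nu$ with $0\leqslant\nu_i\leqslant p_i-2$. The degree $\sum_i\nu_i/p_i$ is an integer only for $\nu=0$, so $A_1=0$. The term of $\kappa_j$ corresponding to $x^\nu$ is
\[
\frac{\nu_j}{p_j\bigl(1-\sum_{i\ne j}\nu_i/p_i\bigr)-\nu_j}.
\]
It is zero if $\nu_j=0$. Otherwise it is a $p_j$-adic integer congruent to $-1$. Hence
\[
\kappa_j\equiv-(p_j-2)\textstyle\prod_{i\ne j}(p_i-1)\not\equiv0\pmod{p_j},
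\]
and Theorem \ref{T3} applies. \qed

\section{Explicit calculations}\label{S8}
For $g=x^a+y^b$ with $a,b$ coprime and $\frac1a+\frac1b<\frac12$, formula \eqref{1} reads
\[
(\kappa_1,\kappa_2)=\sum_{i=0}^{a-2}\,\sum_{j=0}^{b-2}\frac{(bi,\,aj)}{ab-bi-aj}.
\]
For two of the exceptional unimodal singularities we get
\[
\begin{aligned}
E_{12}:&\quad f=x^3+y^7+xy^5,&(\kappa_1,\kappa_2)&=\bigl(-\tfrac{39}{440},\,-\tfrac{113}{110}\bigr),\\
W_{12}:&\quad f=x^4+y^5+x^2y^3,&(\kappa_1,\kappa_2)&=\bigl(\tfrac{1348}{231},\,\tfrac{6089}{924}\bigr).
\end{aligned}
\]
So $\OO_M\cong Q(f)$ in both cases, in agreement with \cite{MS}. These examples show that the $\kappa_j$ can have either sign. There can also be considerable cancellation: for $E_{12}$,
\[
\kappa_1=7\bigl(\tfrac1{14}+\tfrac1{11}+\tfrac18+\tfrac15+\tfrac12-1\bigr).
\]

Primes as in Corollary \ref{C2}(ii) exist for every $n$. By Dirichlet's theorem, we can choose successively an odd prime $p_{i+1}\equiv2\pmod{p_1\cdots p_i}$. For instance,
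\[
f=x^3+y^5+z^{17}+xy^3z^{15}
\]
has $\tau=127$, and $\OO_M\cong Q(f)$ has length $128$.

For ordinary singularities, the smallest value of $s$ for which (H1) fails is $s=2$. This gives $(n,d)=(2,6),(3,4),(5,3)$, and
\[
\OO_M\cong\C\{u_1,\dots,u_m,x_1,\dots,x_n\}/(x_1,\dots,x_n)^2,
\]
with $m=3,6,10$ respectively. Examples are
\[
x^6+y^6+x^4y^4,\qquad x^4+y^4+z^4+x^2y^2z^2,\qquad\textstyle\sum_{i=1}^5x_i^3+x_1\cdots x_5.
\]

\begin{thebibliography}{CLYZ}
\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade, A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.
\bibitem[Ar]{Ar} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968), 277--291.
\bibitem[CN]{CN} G. Casnati, R. Notari, On the Gorenstein locus of some punctual Hilbert schemes, J. Pure Appl. Algebra 213 (2009), 2055--2074.
\bibitem[CLYZ]{CLYZ} B. Chen, Z. Liu, S.~S.-T. Yau, H. Zuo, Non-existence of negative weight derivations on Jacobian algebras, arXiv:2610.25615.
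\bibitem[GM]{GM} X. G\'omez-Mont, P. Marde\v si\'c, The index of a vector field tangent to a hypersurface and the signature of the relative Jacobian determinant, Ann. Inst. Fourier 47 (1997), 1523--1539.
\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen, E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.
\bibitem[HM]{HM} T. Hirsch, B. Martin, Deformations with section: cotangent cohomology, flatness conditions and modular subgerms, arXiv:math/0306281.
\bibitem[JKSY]{JKSY} S.-J. Jung, I.-K. Kim, M. Saito, Y. Yoon, Tjurina spectrum and graded symmetry of missing spectral numbers, arXiv preprint, 2024.
\bibitem[LP]{LP} O.~A. Laudal, G. Pfister, \emph{Local moduli and singularities}, Lecture Notes in Math. 1310, Springer, 1988.
\bibitem[Ma]{Ma} G. Ma, Non-existence of negative weight derivations of the moduli algebras of isolated weighted homogeneous hypersurface singularities, arXiv:2610.25177.
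\bibitem[MS]{MS} B. Martin, H. S\"u\ss, Milnor algebras could be isomorphic to modular algebras, J. Symbolic Comput. 44 (2009); numbering as in arXiv:math/0703449.
\bibitem[Pa1]{Pa1} V.~P. Palamodov, Moduli in versal deformations of complex spaces, in: \emph{Vari\'et\'es analytiques compactes}, Lecture Notes in Math. 683, Springer, 1978.
\bibitem[Pa2]{Pa2} V.~P. Palamodov, Modular deformations of analytic polyhedra, arXiv:math/0506412.
\bibitem[Sa]{Sa} K. Saito, Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, Invent. Math. 14 (1971), 123--142.
\bibitem[SS]{SS} G. Scheja, U. Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, J. Reine Angew. Math. 278/279 (1975), 174--190.
\bibitem[Za]{Za} O. Zariski, Studies in equisingularity I, Amer. J. Math. 87 (1965), 507--536.
\end{thebibliography}
\end{document}
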